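\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Lattice sums via Fourier coefficients]{Lattice sums of hyperplane arrangements\\ via Fourier coefficients}
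\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Komori, Matsumoto and Tsumura on the convergence of lattice sums of hyperplane arrangements and on the generating function of their special values. Conditionally convergent sums, zero exponents, complex shifts and points on the walls are all included. One estimate over a dyadic shell gives the convergence, and one computation of Fourier coefficients gives the rest. No convex polytopes are needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec-1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Through the work of Witten \cite{Wit} and Zagier \cite{Zag}, volumes of certain moduli spaces came to be expressed by lattice sums of reciprocals of products of linear forms. Komori, Matsumoto and Tsumura evaluated such sums by generating functions, first for root systems (\cite{KMT10}; see also \cite{KMTbook}) and then, in \cite{KMT}, for arbitrary affine forms with integral linear parts. The purpose of this paper is to give a simpler proof of the main results of \cite{KMT}.

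The method can be seen in rank one. Put $e(x)=\exp(\tpi x)$. The generating function of the Bernoulli polynomials $B_k(y)$ satisfies
\begin{equation}\label{eq:1d}
 \int_0^1\frac{t\exp(ty)}{\exp(t)-1}\,e(-my)\,dy=\frac{t}{t-\tpi m}\qquad(m\in\ZZ).
\end{equation}
Expanding in $t$, one finds that for $k\geq1$ the Fourier series of $-(\tpi)^kB_k(y)/k!$ on $[0,1]$ is $\sum_{m\neq0}e(my)m^{-k}$. We show that the Fourier coefficients of the generating function $F$ of \cite{KMT} are products of fractions as in \eqref{eq:1d}, one for each affine form. These products are holomorphic at the origin, which forces $F$ to be holomorphic there, and their Taylor coefficients are the terms of the lattice sums.

The proof in \cite{KMT} runs in the opposite direction. Its Section 4 uses fourteen lemmas to obtain the convergence together with a multiple integral representation. Its Sections 5--8 cut the domain of integration into convex polytopes, prove that these are generically simple, determine their vertices and edges, and add up the contributions of the vertices to reach $F$. We need neither the integral representation nor the polytopes.

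Several of our ingredients are known. The closest work is that of Szenes \cite{Sze} and of Brion and Vergne \cite{BV}, who treated such series as distributions and evaluated them off the walls by residues; see Boysal and Vergne \cite{BoV} for affine arrangements. The reduction to bases by partial fractions, and tori with rapidly decreasing radii, are used in \cite{Sze}. The idea of shifting the poles, and Lemma \ref{lm:basis} below in another notation, are in \cite{BV}. Vergne \cite{Ver} works with one generic parameter for each form and with directional limits. Lemma \ref{lm:pf} is the generic case of an expansion given by De Concini and Procesi \cite[Section 3.1]{DP}. In Section \ref{sec-4} we sort lattice points by the first form which is large, as is done in \cite[Lemma 4.10]{KMT} to compare two truncations for a single basis. Conditionally convergent sums with a different rule of summation are studied by Gunnells and Sczech \cite{GS}.

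What we add is a short passage from these ingredients to the pointwise statements of \cite{KMT}. First, the sorting argument, applied to the whole arrangement on a dyadic shell, proves convergence and continuity directly, and with an error term. Secondly, the Laurent coefficients of $F$ on one fixed torus are determined at every point by their Fourier coefficients. This removes the apparent poles of $F$ and evaluates the sums in a single step, with no separate discussion of walls, zero exponents or degenerate shifts. The two known lemmas are proved below, and only textbook analysis is assumed.

We state the theorems in Section \ref{sec-2} and illustrate the method in Section \ref{sec-3}. The proofs occupy Sections \ref{sec-4}--\ref{sec-7}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations and statement of the theorems}\label{sec-2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

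We write $\NN_0$ for the set of non-negative integers, $\sharp X$ for the cardinality of $X$, and $\{a\}$ for the fractional part of $a\in\RR$. On $V=\RR^r$ we use the standard inner product $\langle\cdot,\cdot\rangle$ and the maximum norm $\|\cdot\|$.

Let $\Lambda$ be a finite family of affine forms
\[
 f(\bv)=\langle\vec f,\bv\rangle+\dot f\qquad(\vec f\in\ZZ^r\setminus\{0\},\ \dot f\in\CC),
\]
repetitions being allowed. A subfamily is \emph{spanning} if its vectors $\vec f$ span $V$. We assume that $\Lambda$ is spanning. Let $\widetilde\Lambda$ consist of those $f$ for which $\Lambda\setminus\{f\}$ is not spanning. For such $f$, the vectors $\vec g$ ($g\in\Lambda\setminus\{f\}$) span a hyperplane $\mathfrak H_{\Lambda\setminus\{f\}}$. Given $\bk=(k_f)\in\NN_0^\Lambda$, let $\Lambda_0$, $\Lambda_1$, $\Lambda_+$ be the subfamilies on which $k_f=0$, $k_f=1$, $k_f>0$ respectively, and put
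\[
 \Omega(\bk)=V\setminus\bigcup_{f\in\widetilde\Lambda\cap\Lambda_1}(\mathfrak H_{\Lambda\setminus\{f\}}+\ZZ^r).
\]
The smallest of these sets is $\Omega(\mathbf 1)$, where $\mathbf 1=(1,\ldots,1)$.

\begin{definition}
For $\by\in\Omega(\bk)$, the lattice sum $S(\bk,\by;\Lambda)$ is the limit as $N\to\infty$ of
\[
 Z(N)=(-1)^{\sharp\Lambda_0}
 \sum_{\substack{\bv\in\ZZ^r,\ \|\bv\|\leq N\\ f(\bv)\neq0\ (f\in\Lambda_+)\\ f(\bv)=0\ (f\in\Lambda_0)}}
 e(\langle\by,\bv\rangle)\prod_{f\in\Lambda_+}\frac1{f(\bv)^{k_f}}.
\]
\end{definition}

The three theorems of this section are those of \cite{KMT} with the same numbers, except that the error term in the first is an addition.

\begin{theorem}\label{thm:conv}
The limit $S(\bk,\by;\Lambda)$ exists and is continuous in $\by$ on $\Omega(\bk)$. Uniformly on compact subsets of $\Omega(\bk)$,
\[
 Z(N)=S(\bk,\by;\Lambda)+O\bigl(N^{-1}(\log N)^r\bigr).
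\]
\end{theorem}

Let $\mathscr B$ be the set of \emph{bases}, that is, of spanning subfamilies with $r$ members. For $B\in\mathscr B$, let $(\vec f^B)_{f\in B}$ be the basis dual to $(\vec f)_{f\in B}$, and let $\langle\vec B\rangle=\sum_{f\in B}\ZZ\vec f$. Fix $\phi\in V$ such that $\langle\phi,\vec f^B\rangle\neq0$ whenever $f\in B\in\mathscr B$, and put
\[
 \{\by\}_{B,f}=
 \begin{cases}
 \{\langle\by,\vec f^B\rangle\}&(\langle\phi,\vec f^B\rangle>0),\\
 1-\{-\langle\by,\vec f^B\rangle\}&(\langle\phi,\vec f^B\rangle<0).
 \end{cases}
\]
For $\bt=(t_f)\in\CC^\Lambda$ we abbreviate
\[
 \tau_f=t_f-\tpi\dot f,\qquad
 d_{B,g}=\tau_g-\sum_{f\in B}\langle\vec g,\vec f^B\rangle\tau_f\quad(g\in\Lambda\setminus B).
\]
We call $\bt$ \emph{generic} if none of the numbers $d_{B,g}$ and $\exp(\tau_f)-1$ vanishes.

\begin{definition}
For $\by\in V$ and generic $\bt$, the generating function is
\begin{equation}\label{eq:F}
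 F(\bt,\by;\Lambda)=\Bigl(\prod_{f\in\Lambda}t_f\Bigr)\sum_{B\in\mathscr B}\frac{E_B(\by)}{\prod_{g\in\Lambda\setminus B}d_{B,g}},
\end{equation}
where
\[
 E_B(\by)=\frac1{\sharp(\ZZ^r/\langle\vec B\rangle)}\sum_{\bw\in\ZZ^r/\langle\vec B\rangle}\ \prod_{f\in B}\frac{\exp(\tau_f\{\by+\bw\}_{B,f})}{\exp(\tau_f)-1}.
\]
For each $\by$ it is a meromorphic function of $\bt\in\CC^\Lambda$.
\end{definition}

\begin{theorem}\label{thm:F}
The following hold, where in {\rm(i)} and {\rm(ii)} the point $\bt$ is generic or belongs to the polydisc in {\rm(iii)}.

{\rm(i)} For every $\by\in V$ we have $\lim_{c\to0+}F(\bt,\by+c\phi;\Lambda)=F(\bt,\by;\Lambda)$.

{\rm(ii)} On $\Omega(\mathbf 1)$, which is all of $V$ when $\widetilde\Lambda=\emptyset$, the function $F(\bt,\by;\Lambda)$ is continuous in $\by$ and does not depend on $\phi$.

{\rm(iii)} There is a polydisc about $\bt=0$ on which $F(\bt,\by;\Lambda)$ is holomorphic for every $\by\in V$.
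\end{theorem}

By (iii) we may define $C(\bk,\by;\Lambda)$ through
\[
 F(\bt,\by;\Lambda)=\sum_{\bk\in\NN_0^\Lambda}C(\bk,\by;\Lambda)\prod_{f\in\Lambda}\frac{t_f^{k_f}}{k_f!}.
\]

\begin{theorem}\label{thm:value}
For all $\bk\in\NN_0^\Lambda$ and $\by\in\Omega(\bk)$,
\[
 S(\bk,\by;\Lambda)=\Bigl(\prod_{f\in\Lambda}-\frac{(\tpi)^{k_f}}{k_f!}\Bigr)C(\bk,\by;\Lambda).
\]
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}\label{sec-3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Before the general argument we look at the arrangement of \cite[Example 3.1]{KMT}.

\begin{example}
Let $r=2$, $\phi=(2,1)$, and let $\Lambda$ consist of $f_1=v_1+\alpha$, $f_2=v_2+\beta$ and $f_3=v_1+v_2+\gamma$. With $d=\tau_3-\tau_1-\tau_2$ and $b_j(x)=\exp(\tau_jx)/(\exp(\tau_j)-1)$, formula \eqref{eq:F} reads
\begin{multline*}
 F=\frac{t_1t_2t_3}{d}\Bigl(b_1(\{y_1\})b_2(\{y_2\})-b_1(\{y_1-y_2\})b_3(\{y_2\})\\
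 -b_2(1-\{y_1-y_2\})b_3(\{y_1\})\Bigr).
\end{multline*}
Put $\ell_j=t_j-\tpi f_j(\bv)$. Integrating as in \eqref{eq:1d}, we find that the $\bv$-th Fourier coefficient of $F$ is
\[
 \frac{t_1t_2t_3}{d}\Bigl(\frac1{\ell_1\ell_2}-\frac1{\ell_1\ell_3}-\frac1{\ell_2\ell_3}\Bigr)=\frac{t_1t_2t_3}{\ell_1\ell_2\ell_3},
\]
because $\ell_3-\ell_2-\ell_1=d$. The denominator $d$, which vanishes at $\bt=0$ when $\gamma=\alpha+\beta$, has disappeared.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:conv}}\label{sec-4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $k\in\NN_0$ and $b\in\CC$ let
\[
 a_k(b)=\begin{cases}b^{-k}&(k>0,\ b\neq0),\\-1&(k=0,\ b=0),\\0&(\text{otherwise}),\end{cases}
 \qquad A_\bk(\bv)=\prod_{f\in\Lambda}a_{k_f}(f(\bv)).
\]
Then
\begin{equation}\label{eq:Z}
 Z(N)=\sum_{\bv\in\ZZ^r,\ \|\bv\|\leq N}A_\bk(\bv)\,e(\langle\by,\bv\rangle).
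\end{equation}
For $f\in\widetilde\Lambda$ let $\bn_f\in\ZZ^r$ be a primitive normal vector of $\mathfrak H_{\Lambda\setminus\{f\}}$. Since $\langle\ZZ^r,\bn_f\rangle=\ZZ$, we have
\begin{equation}\label{eq:Omega}
 \Omega(\bk)=\{\by\in V\mid\langle\by,\bn_f\rangle\notin\ZZ\text{ for all }f\in\widetilde\Lambda\cap\Lambda_1\}.
\end{equation}
In particular $\Omega(\bk)$ is open.

\begin{prop}\label{prop:shell}
Let $K\subset\Omega(\bk)$ be compact. For $\by\in K$, large $N$, and $N\leq M\leq2N$,
\[
 Z(M)-Z(N)\ll N^{-1}(\log N)^r,
\]
where the implied constant depends only on $\Lambda$, $\bk$ and $K$.
\end{prop}

\begin{proof}
Write $u_f=\langle\vec f,\bv\rangle\in\ZZ$, so that $f(\bv)=u_f+\dot f$. The definition of $a_k$ gives
\begin{equation}\label{eq:a}
 a_{k_f}(f(\bv))\ll
 \begin{cases}(1+|u_f|)^{-1}&(k_f=1),\\(1+|u_f|)^{-2}&(k_f\neq1);\end{cases}
\end{equation}
when $k_f=0$, this is because the left-hand side is non-zero for at most one value of $u_f$.

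As $\Lambda$ is spanning, there is $\delta>0$ with $\max_f|u_f|\geq\delta\|\bv\|$ for all $\bv$. Order $\Lambda$, and divide the lattice points with $N<\|\bv\|\leq M$ into sets $X_f$, according to the first $f$ for which $|u_f|>\delta N$. On these sets every $u_g$ is $O(N)$, and the sum of $(1+|u|)^{-1}$ over such a range of integers is $O(\log N)$. We estimate the contribution of each $X_f$ to \eqref{eq:Z}.

\emph{Case 1: $f\notin\widetilde\Lambda$ or $k_f\neq1$.} Choose a basis $B$, with $f\notin B$ if $f\notin\widetilde\Lambda$. Then either $f\notin B$, or the second bound in \eqref{eq:a} applies to $f$. Either way one factor $(1+|u_f|)^{-1}\ll N^{-1}$ is to spare, and
\[
 A_\bk(\bv)\ll N^{-1}\prod_{g\in B}(1+|u_g|)^{-1}\qquad(\bv\in X_f).
\]
The integers $u_g$ ($g\in B$) determine $\bv$. Hence $X_f$ contributes $O(N^{-1}(\log N)^r)$.

\emph{Case 2: $f\in\widetilde\Lambda$ and $k_f=1$.} We first sum along a progression $\bv=\bv_0+m\bn_f$ ($m\in\ZZ$). On it every $u_g$ with $g\neq f$ is constant, while $u_f$ moves by a fixed non-zero step. Each of the conditions $\|\bv\|\leq M$, $\|\bv\|\leq N$, $|u_f|\leq\delta N$ defines an interval of $m$. So the $m$ with $\bv\in X_f$ form at most three intervals.

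On such an interval $J$, the numbers $1/f(\bv)$ are $O(N^{-1})$, and their total variation is $\ll\sum_{|u|>\delta N}u^{-2}\ll N^{-1}$. The sums of $e(m\langle\by,\bn_f\rangle)$ over intervals are bounded by $|\sin\pi\langle\by,\bn_f\rangle|^{-1}$, which is $O(1)$ on $K$ by \eqref{eq:Omega}. Abel summation therefore gives
\[
 \sum_{m\in J}\frac{e(\langle\by,\bv_0+m\bn_f\rangle)}{f(\bv_0+m\bn_f)}\ll N^{-1}.
\]
Take any basis $B$; it contains $f$. By \eqref{eq:a} the progression contributes $\ll N^{-1}\prod_{g\in B\setminus\{f\}}(1+|u_g|)^{-1}$. Since $\bn_f$ is primitive, the integers $u_g$ ($g\in B\setminus\{f\}$) determine the progression. Hence $X_f$ contributes $O(N^{-1}(\log N)^{r-1})$.
\end{proof}

For arbitrary $M\geq N$, cutting $[N,M]$ at the points $2^jN$ gives
\[
 Z(M)-Z(N)\ll\sum_{j\geq0}\frac{(\log(2^jN))^r}{2^jN}\ll\frac{(\log N)^r}{N}\qquad(\by\in K).
\]
Thus the trigonometric polynomials $Z(N)$ converge uniformly on $K$ at the stated rate, and Theorem \ref{thm:conv} follows.\qed

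%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction of Theorems \ref{thm:F} and \ref{thm:value} to Fourier coefficients}\label{sec-5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The set
\[
 \Gamma=\{\bz\in V\mid\langle\bz,\vec f^B\rangle\langle\phi,\vec f^B\rangle>0\text{ whenever }f\in B\in\mathscr B\}
\]
is an open cone containing $\phi$. Call $h\colon V\to\CC$ \emph{admissible} if it is bounded, measurable and $\ZZ^r$-periodic, and if for every $\by\in V$
\begin{equation}\label{eq:cone}
 h(\by+\bz)\to h(\by)\qquad(\bz\to0,\ \bz\in\Gamma).
\end{equation}
Its Fourier coefficients are $\widehat h(\bv)=\int_{[0,1)^r}h(\by)e(-\langle\by,\bv\rangle)\,d\by$ for $\bv\in\ZZ^r$.

Since $\{a\}$ is right-continuous and $1-\{-a\}$ is left-continuous, each function $\{\by\}_{B,f}$ satisfies \eqref{eq:cone}. It is also $\langle\vec B\rangle$-periodic, so the average $E_B$ is $\ZZ^r$-periodic. Hence $F(\bt,\cdot\,;\Lambda)$ is admissible for generic $\bt$. In particular Theorem \ref{thm:F}(i) holds for such $\bt$.

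\begin{lemma}\label{lm:unique}
Let $h$ be admissible.

{\rm(a)} If $\widehat h=0$, then $h=0$ at every point of $V$.

{\rm(b)} If $\widehat h=\kappa A_\bk$ with $\kappa\in\CC$, then $h(\by)=\kappa S(\bk,\by;\Lambda)$ for every $\by\in\Omega(\bk)$.
\end{lemma}

\begin{proof}
The Fourier series of $h$ converges to $h$ in $L^2$, so a subsequence of its cubical partial sums converges to $h$ almost everywhere. These partial sums are $0$ in (a), and $\kappa Z(N)$ in (b). Hence both equalities hold almost everywhere on the open sets in question. Their right-hand sides are continuous there, by Theorem \ref{thm:conv} in case (b). For any $\by$, the cone $\by+\Gamma$ meets each neighborhood of $\by$ in a set of positive measure. We can thus approach $\by$ within this cone through points where equality holds, and apply \eqref{eq:cone}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
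\section{The generating function and partial fractions}\label{sec-6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\bt$ is generic. We put
\[
 \ell_f(\bv)=t_f-\tpi f(\bv)=\tau_f-\tpi\langle\vec f,\bv\rangle,
\]
and regard $\ell_f$ as a polynomial on $\CC^r$. For $\bv\in\ZZ^r$ we have $\exp(\ell_f(\bv))=\exp(\tau_f)\neq1$, so $\ell_f(\bv)\neq0$.

\begin{lemma}[{cf.\ \cite[Section 3]{BV}}]\label{lm:basis}
For $B\in\mathscr B$ we have $\widehat{E_B}(\bv)=\prod_{f\in B}\ell_f(\bv)^{-1}$.
\end{lemma}

\begin{proof}
As $\bw$ runs over representatives of $\ZZ^r/\langle\vec B\rangle$, the cubes $\bw+[0,1)^r$ make up a fundamental domain for $\langle\vec B\rangle$. Hence
\[
 \widehat{E_B}(\bv)=\frac1{\sharp(\ZZ^r/\langle\vec B\rangle)}\int_{V/\langle\vec B\rangle}e(-\langle\by,\bv\rangle)\prod_{f\in B}\frac{\exp(\tau_f\{\by\}_{B,f})}{\exp(\tau_f)-1}\,d\by.
\]
Substitute $\by=\sum_{f\in B}x_f\vec f$ with $0<x_f<1$. The Jacobian is $\sharp(\ZZ^r/\langle\vec B\rangle)$, and $\{\by\}_{B,f}=x_f$. We obtain
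\[
 \widehat{E_B}(\bv)=\prod_{f\in B}\int_0^1\frac{\exp(\ell_f(\bv)x)}{\exp(\tau_f)-1}\,dx=\prod_{f\in B}\frac1{\ell_f(\bv)}.\qedhere
\]
\end{proof}

\begin{lemma}[{cf.\ \cite[Section 3.1]{DP}}]\label{lm:pf}
For $L\subset\Lambda$ put $R_L=\prod_{f\in L}\ell_f^{-1}$. Then
\[
 R_\Lambda=\sum_{B\in\mathscr B}\frac{R_B}{\prod_{g\in\Lambda\setminus B}d_{B,g}}.
\]
\end{lemma}

\begin{proof}
Since $\vec g=\sum_{f\in B}\langle\vec g,\vec f^B\rangle\vec f$, we have identically
\begin{equation}\label{eq:d}
 d_{B,g}=\ell_g-\sum_{f\in B}\langle\vec g,\vec f^B\rangle\ell_f.
\end{equation}
Let $L$ be spanning with $\sharp L>r$. Choose a basis $B\subset L$ and $g\in L\setminus B$. Multiplying \eqref{eq:d} by $R_L$ gives
\[
 d_{B,g}R_L=R_{L\setminus\{g\}}-\sum_{f\in B}\langle\vec g,\vec f^B\rangle R_{L\setminus\{f\}}.
\]
Here $d_{B,g}\neq0$. The family $L\setminus\{g\}$ is spanning, and so is $L\setminus\{f\}$ when $\langle\vec g,\vec f^B\rangle\neq0$. By induction on $\sharp L$ we get $R_\Lambda=\sum_B\kappa_BR_B$ with constants $\kappa_B$, that is,
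\[
 1=\sum_{B\in\mathscr B}\kappa_B\prod_{g\in\Lambda\setminus B}\ell_g.
\]
Fix $B$ and evaluate this at the common zero of the $\ell_f$ ($f\in B$). The terms of all other bases vanish there, and $\ell_g=d_{B,g}$ by \eqref{eq:d}. Hence $\kappa_B\prod_{g\in\Lambda\setminus B}d_{B,g}=1$.
\end{proof}

Inserting the two lemmas into \eqref{eq:F}, we obtain the analogue of \eqref{eq:1d}.

\begin{prop}\label{prop:fourier}
For generic $\bt$ and $\bv\in\ZZ^r$,
\begin{equation}\label{eq:Fhat}
 \int_{[0,1)^r}F(\bt,\by;\Lambda)\,e(-\langle\by,\bv\rangle)\,d\by=\prod_{f\in\Lambda}\frac{t_f}{t_f-\tpi f(\bv)}.
\end{equation}
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completion of the proofs of Theorems \ref{thm:F} and \ref{thm:value}}\label{sec-7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\it The first step: generic $\bt$.}
Let $\Lambda_\bt$ be the family of the shifted forms $f-t_f/(\tpi)$. It has the same vectors $\vec f$ as $\Lambda$, hence the same $\Gamma$ and $\Omega(\mathbf 1)$, and none of its members vanishes on $\ZZ^r$. By \eqref{eq:Fhat} and Lemma \ref{lm:unique}(b), applied to $\Lambda_\bt$,
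\[
 F(\bt,\by;\Lambda)=\Bigl(\prod_{f\in\Lambda}-\frac{t_f}{\tpi}\Bigr)S(\mathbf 1,\by;\Lambda_\bt)\qquad(\by\in\Omega(\mathbf 1)).
\]
The right-hand side is continuous by Theorem \ref{thm:conv}, and does not involve $\phi$. This proves Theorem \ref{thm:F}(ii) for generic $\bt$.

\medskip
{\it The second step: a torus of generic points.}
Number the members of $\Lambda$ as $f_1,\ldots,f_n$, and let
\[
 T=\{\bt\mid|t_{f_j}|=\varepsilon^j\ (1\leq j\leq n)\},\qquad
 P=\{\bt\mid|t_{f_j}|<\varepsilon^j\ (1\leq j\leq n)\}.
\]
Take $0<\varepsilon<1$ smaller than the modulus of every non-zero element of the sets $\tpi(\dot f+\ZZ)$. Then $\exp(\tau_f)\neq1$ on $T$. Each $d_{B,g}$ has the form $p_0+p_1t_{f_1}+\cdots+p_nt_{f_n}$, and the coefficient of $t_g$ is $1$. If $\varepsilon$ is small enough, its first non-zero term is larger in modulus on $T$ than the sum of the others. We fix $\varepsilon$ so that this holds for all $B$ and $g$. Then every point of $T$ is generic, and $F$ is bounded on $T\times V$.

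\medskip
{\it The third step: the Laurent coefficients.}
The generic points form an open set, so $F(\cdot,\by;\Lambda)$ is holomorphic on a product of open annuli containing $T$. There it has the Laurent expansion
\begin{equation}\label{eq:Laurent}
 F(\bt,\by;\Lambda)=\sum_{\bk\in\ZZ^\Lambda}c_\bk(\by)\,\bt^\bk,\qquad
 c_\bk(\by)=\int_TF(\bt,\by;\Lambda)\,\bt^{-\bk}\,d\mu(\bt),
\end{equation}
where $\bt^\bk=\prod_ft_f^{k_f}$ and $\mu$ is the rotation-invariant probability measure on $T$. Each $c_\bk$ is admissible, by dominated convergence. By Fubini's theorem, $\widehat{c_\bk}(\bv)$ is the coefficient of $\bt^\bk$ in the expansion on $T$ of the right-hand side of \eqref{eq:Fhat}. By the choice of $\varepsilon$ we have on $T$
\[
 \frac{t_f}{t_f-\tpi f(\bv)}=-\sum_{k=0}^\infty a_k(f(\bv))\Bigl(\frac{t_f}{\tpi}\Bigr)^k\qquad(\bv\in\ZZ^r).
\]
Indeed, this is a geometric series if $f(\bv)\neq0$, and both sides are $1$ if $f(\bv)=0$. Therefore
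\begin{equation}\label{eq:chat}
 \widehat{c_\bk}=
 \begin{cases}
 \Bigl(\prod_{f\in\Lambda}-(\tpi)^{-k_f}\Bigr)A_\bk&(\bk\in\NN_0^\Lambda),\\
 0&(\text{otherwise}).
 \end{cases}
\end{equation}

By Lemma \ref{lm:unique}(a), $c_\bk$ vanishes on all of $V$ unless $\bk\in\NN_0^\Lambda$. So for every $\by$ the series \eqref{eq:Laurent} is a power series. It converges near $T$, hence on an open polydisc containing $\overline P$. By the identity theorem its sum agrees with the meromorphic function $F(\cdot,\by;\Lambda)$ on that polydisc. This proves Theorem \ref{thm:F}(iii), and shows that $C(\bk,\by;\Lambda)=c_\bk(\by)\prod_fk_f!$. Theorem \ref{thm:value} is now Lemma \ref{lm:unique}(b) applied to the first line of \eqref{eq:chat}.

Finally, for $\bt\in P$, Cauchy's formula gives
\[
 F(\bt,\by;\Lambda)=\int_TF(\bs,\by;\Lambda)\prod_{f\in\Lambda}\frac{s_f}{s_f-t_f}\,d\mu(\bs).
\]
Assertions (i) and (ii) of Theorem \ref{thm:F} are known for $\bs\in T$, so by dominated convergence they hold for all $\bt\in P$. Both theorems are proved.\qed

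\begin{remark}
Let $\bt^0$ be any point such that no $t^0_f$ is a non-zero element of $\tpi(\dot f+\ZZ)$. The right-hand side of \eqref{eq:Fhat} is then holomorphic on a polydisc about $\bt^0$ which does not depend on $\bv$. The same argument, with $T$ replaced by $\bt^0+T$ and $\bt^\bk$ by $(\bt-\bt^0)^\bk$, gives all three assertions of Theorem \ref{thm:F} near $\bt^0$. Thus the denominators $d_{B,g}$ produce no poles away from the origin either.
\end{remark}

\end{document}
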